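# Big Entropy Fluctuations in Statistical Equilibrium: The Exact Exponent and Sharp Bounds in the Fluctuation Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** The probability that the Boltzmann entropy changes in the "wrong" direction on a time segment of a big equilibrium fluctuation is studied analytically. For $N$ trajectories of the modified Arnold cat map, its exponential rate in $N$ is found exactly in the diffusion limit, for any position and length of the segment. The result has no fitting parameter. It replaces the semiempirical law of Chirikov and Zhirov and corrects its dependence on the segment length. For a segment starting from a given macrostate, the rate lies between one half and the whole of the kinetic entropy production per particle on the first half of the segment. Both constants are optimal. This follows from an inequality for the action of macroscopic fluctuations which also covers interacting diffusive systems with concave mobility. The Gaussian steady-state fluctuation law thereby becomes a sharp upper bound on transient fluctuations.

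## 1 Introduction: the entropy going the wrong way

In papers [1,2] Chirikov and Zhirov followed numerically the spontaneous rise and decay of big fluctuations in a chaotic map. On the average, the entropy grows with the distance in time from the top of a fluctuation, on either side. On a particular segment it may do the opposite. For a segment of length $t$ at a moderate distance $\tau$ from the top, the probability of such a "wrong" variation was described in [2] by

$$
P_{wr}\approx\frac{e^{-F^2/2}}{2(F+1)},\qquad F\approx\frac{t}{\tau}\sqrt{\frac{kb}{4}},\tag{1.1}
$$

where $k$ is the number of trajectories averaged. The entropy was replaced by the variance of the momentum, and its fluctuations were assumed Gaussian. The theory required $b=1$, while the data required $b\approx30$.

Much has since been learned about negative entropy production from the fluctuation theorems [3,4]. Their integral form bounds the probability of losing an entropy $x$ by $e^{-x}$, which says nothing at $x=0$. Merhav and Kafri [5] bounded the probability of the wrong sign using the mean and the variance. Salazar [6] found the optimal *lower* bound at a given mean. The parabolic bound behind the thermodynamic uncertainty relation [7] is of the same kind: steady-state fluctuations are at least as probable as Gaussian ones. Bounds in the opposite direction exist for time-integrated currents [8], but need further data such as a spectral gap. To our knowledge, these works neither determine $P_{wr}$ for the Boltzmann entropy of a relaxing system nor bound it from above by the entropy production alone.

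Both problems are solved below at the level of exponential rates. The exact law for a big fluctuation is Eq. (4.1). Near the top it reduces to

$$
P_{wr}\sim\left(1+\frac{t}{4\tau}\right)^{-N/2}.\tag{1.2}
$$

For short segments this exponent is linear in $t$, whereas that of (1.1) is quadratic, so no constant $b$ can be correct. For a segment starting from a given macrostate we obtain

$$
e^{-N\Sigma(t/2)}\lesssim P_{wr}\lesssim e^{-N\Sigma(t/2)/2}\le e^{-N\Sigma(t)/4},\tag{1.3}
$$

where $N\Sigma(t)$ is the entropy production predicted by the kinetic equation. The underlying inequality (5.3) applies to interacting particles as well.

Several ingredients are borrowed. The lower bound in (4.3) is of the Chernoff–Bhattacharyya type used in testing the arrow of time [9]. The role of concave mobility is known from Carrillo, Lisini, Savaré and Slepčev [10]. For independent particles and $0<\lambda<1$, the auxiliary inequality (5.9) also follows by duality from the local reverse hypercontractivity of Bakry, Bolley and Gentil [11, Theorem 3.1]. Other estimates of the same entropic cost are given in [12].

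## 2 The model

We use the map of [1,2],

$$
\bar p=p+x-\tfrac12\pmod C,\qquad \bar x=x+\bar p-\tfrac C2\pmod 1,\tag{2.1}
$$

with a large integer $C$. The system consists of $N$ noninteracting copies, and its equilibrium is the Lebesgue measure. The variable $q=p/C-1/2\in[-1/2,1/2)$ lives on the unit circle. Time is measured in units of $24C^2$ iterations and rounded to whole iterations. The kinetic equation is then $\partial_tf=\partial_q^2f$, with the kernel

$$
G_t(q)=\sum_{n\in\mathbb Z}\frac{e^{-(q+n)^2/4t}}{\sqrt{4\pi t}}.\tag{2.2}
$$

Divide the circle into $M$ equal cells, and let $f$ be the histogram of the particles, normalized as a probability density. The Boltzmann entropy and the variance used in [2] are

$$
S=-Nh(f),\qquad h(f)=\int f\ln f\,dq,\qquad v=\frac{12}{N}\sum_{i=1}^Nq_i^2.\tag{2.3}
$$

We consider two ensembles, both obtained by conditioning the equilibrium.

**(A) A big fluctuation.** The condition is $v(0)<v_b$. The segment runs from $\tau$ to $\tau+t$, or from $-\tau$ to $-\tau-t$, with $\tau,t>0$. Here we put $\rho=G_\tau$.

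**(B) A given macrostate.** The occupation numbers of the cells are prescribed at the first end of the segment. As fractions of $N$, they tend to the cell integrals of a smooth, positive, nonconstant density $\rho$. The second end lies a time $t$ later or earlier.

In both cases $\Delta S$ is the entropy at the second end minus that at the first, and

$$
P_{wr}={\rm Prob}(\Delta S<0),\qquad \Sigma(t)=h(\rho)-h(G_t*\rho).\tag{2.4}
$$

Unless another limit is named, $o(1)$ refers to the following one. First $N,C\to\infty$, with no relation imposed between them. Then $M\to\infty$ and, in ensemble A, $v_b\to0$. The times $\tau,t$ stay fixed.

## 3 The fluctuation law: two-time distribution

We first reduce the deterministic problem to a variational one, beginning with a single trajectory. The diffusion of such maps is well known [13], and we include the short argument in the form needed here.

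The point $z=(p-C/2,\,x-1/2)$ mod 1 evolves by the ordinary cat map. The momentum increment $y_n=x_n-1/2$ is the representative in $[-1/2,1/2)$ of $e_n\cdot z$ mod 1, with an integer vector $e_n$. No two of these vectors are parallel, since no nonzero power of the cat matrix has a rational eigendirection. Hence the $y_n$ are uniform and pairwise independent.

Split the sawtooth function $y$ into a Fourier partial sum $g$ and a remainder. For Hölder functions of zero mean on a hyperbolic toral automorphism, the normalized time sums converge to Brownian motion, with variance equal to the sum of the correlations [14]. For $g$ this variance is $\|g\|_2^2$. A sum of $n$ remainders has variance exactly $n\|y-g\|_2^2$, and $\|y-g\|_2$ can be made arbitrarily small. Also $\|y\|_2^2=1/12$, and the integer part of the initial $p$ is uniform and independent of $z$. Therefore, as $C\to\infty$, the finite-dimensional distributions of $q$ converge to those of the stationary Brownian motion with kernel (2.2). This process is reversible, so the two directions of time need not be distinguished.

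Now let $Q(q,q')$ be the joint histogram of the $N$ particles at the two ends of the segment, with marginals $Q_0,Q_1$. Put

$$
R(q,q')=\rho(q)G_t(q-q'),\qquad H(Q|R)=\iint Q\ln\frac QR .
$$

*In both ensembles, uniformly over the histograms compatible with the particle numbers,*

$$
{\rm Prob}(Q)=\exp\{-N[H(Q|R)+o(1)]\}.\tag{3.1}
$$

To prove this in ensemble A, introduce auxiliary cells of length $\varepsilon$ at time zero. There are finitely many one-particle probabilities of visiting three given cells at the three times. Each tends to a positive Brownian limit. Thus the probability of any $N$-particle event defined by these cells differs from the Brownian one by a factor between $e^{-N\delta_C}$ and $e^{N\delta_C}$, where $\delta_C\to0$ independently of $N$.

The conditioning domain is $\Omega_r=\{N^{-1}\sum q_i^2<r^2\}$ with $r^2=v_b/12$. There is a union of auxiliary boxes between $\Omega_{r-\varepsilon}$ and $\Omega_r$, and another between $\Omega_r$ and $\Omega_{r+\varepsilon}$. By scaling, the volumes of all these sets differ by a factor at most $[(r+\varepsilon)/(r-\varepsilon)]^N$. For any initial point in $\Omega_{r+\varepsilon}$ and any $q_i'$,

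$$
\Big|\sum_i\ln\frac{G_\tau(q_i'-q_i)}{G_\tau(q_i')}\Big|\le N(r+\varepsilon)\max|(\ln G_\tau)'|.
$$

Let $C\to\infty$, then $\varepsilon\to0$, then $v_b\to0$. The cells occupied at the two ends are then distributed, within a factor $e^{No(1)}$, as for $N$ independent pairs with density $R$.

For independent pairs, multinomial counting [15] puts ${\rm Prob}(Q)$ between $(N+1)^{-M^2}e^{-NH(Q|\bar R)}$ and $e^{-NH(Q|\bar R)}$, where the bar denotes the cell average. Since $\bar R/R\to1$ uniformly, (3.1) follows. In ensemble B the same counting within each initial cell gives the exponent $H(Q|Q_0\bar G_t)$. Here $Q_0/\rho\to1$ uniformly, and (3.1) follows again.

The number of histograms is polynomial in $N$, so the most probable one determines the exponent of an event. Any bounded density is approximated by histograms, with convergence of all the entropies involved: average it over the cells and round to multiples of $1/N$. Hence in ensemble A

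$$
P_{wr}=e^{-N[I+o(1)]},\qquad I=\inf\{H(Q|R):\ h(Q_1)>h(Q_0)\},\tag{3.2}
$$

where the infimum is over bounded densities.

We shall use one simple modification of $Q$, called a *ripple* of strength $\delta>0$. Let $Q$ be either continuous and positive, or constant on the squares of a grid. Let $w(q')$ be periodic, equal to $e^\delta$ on a fraction $e^{-\delta}$ of each period, and zero elsewhere. Multiply $Q$ by $w$, and restore $Q_0$ by a factor depending on $q$ alone. As the period tends to zero, this factor tends to 1 uniformly and $w\to1$ weakly. Since $w\ln w=\delta w$, both $H(Q|R)$ and $h(Q_1)$ increase by $\delta$ in the limit.

## 4 The fluctuation law: "wrong" variations in a big fluctuation

### 4.1 The exact exponent

*For all $\tau,t>0$ the exponent in (3.2) is given by*

$$
e^{-I}=Z\equiv\inf_{0<\lambda<1}\ \inf_u\ \big\|G_t*(\rho\,u^{-\lambda})\big\|_{1/(1-\lambda)},\tag{4.1}
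$$

*where $u$ runs over probability densities on the circle that are bounded and bounded away from zero.*

First take any $Q$ admissible in (3.2). Since $\int Q_0\ln u\le h(Q_0)<h(Q_1)$, the inequalities of Jensen and Hölder give

$$
\begin{aligned}
-H(Q|R)&\le\iint Q\ln\frac{R\,u(q)^{-\lambda}Q_1(q')^\lambda}{Q}\\
&\le\ln\iint R\,u(q)^{-\lambda}Q_1(q')^\lambda
\le\ln\big\|G_t*(\rho u^{-\lambda})\big\|_{1/(1-\lambda)}.
\end{aligned}
$$

Thus $e^{-I}\le Z$.

For the converse, fix $\delta>0$ and a grid so fine that $|\ln(\bar R/R)|\le\delta$. For densities $Q$ and $u>0$ constant on its cells, define

$$
L(Q,\lambda,u)=H(Q|\bar R)-\lambda h(Q_1)+\lambda\int Q_0\ln u .
$$

Although the constraint in (3.2) is not convex, $L$ is convex in $Q$. Indeed, its nonlinear part is

$$
(1-\lambda)\iint Q\ln Q+\lambda\iint Q\ln(Q/Q_1),
$$

and both terms are convex. Further, $L$ is concave in $u$, and

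$$
\sup_uL=H(Q|\bar R)+\lambda[h(Q_0)-h(Q_1)]
$$

is convex in $Q$ and affine in $\lambda$. For a continuous convex–concave function, the minimum over a compact convex set commutes with the supremum over a convex set [16]. Applying this twice, we get

$$
\min_Q\Big\{H(Q|\bar R)+[h(Q_0)-h(Q_1)]_+\Big\}=\sup_{\lambda,u}\ \min_Q L.\tag{4.2}
$$

To bound the right side, put

$$
\kappa(q')=\int\bar R\,u^{-\lambda}dq,\qquad Z'=\|\kappa\|_{1/(1-\lambda)},\qquad g=(\kappa/Z')^{1/(1-\lambda)}.
$$

The density $Q=\bar R\,u(q)^{-\lambda}g(q')^\lambda/Z'$ has $Q_1=g$, and for it $L=-\ln Z'\le-\ln Z+\delta$.

Now take the minimizer on the left of (4.2) and give it a ripple of strength $[h(Q_0)-h(Q_1)]_++\delta$. It becomes admissible in (3.2). Replacing $\bar R$ by $R$ costs at most another $\delta$, so $I\le-\ln Z+3\delta$. This proves (4.1).

### 4.2 Explicit bounds and four limits

*With $\psi=\sqrt\rho$, and for every $0<\lambda<1$,*

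$$
\int\psi\,(G_t*\psi)\,dq\ \le\ e^{-I}\ \le\ \|\psi\|_{1/\lambda}\,\|G_t*\psi\|_{1/(1-\lambda)}.\tag{4.3}
$$

So the exact answer lies between the two sides of one Hölder inequality. The upper bound is (4.1) with $u\propto\psi^{1/\lambda}$. For the lower bound, Hölder's inequality shows that the norm in (4.1) is at least

$$
\iint G_t(q-q')\,\rho(q)\,[u(q')/u(q)]^\lambda .
$$

Symmetrize the integrand in $q,q'$ and replace the arithmetic mean by the geometric one. This gives the left side of (4.3).

In terms of the Fourier coefficients $\psi_m$, the choice $\lambda=1/2$ yields

$$
\tfrac12\beta(2t)\le I\le\beta(t),\qquad \beta(t)=-\ln\sum_m|\psi_m|^2e^{-4\pi^2m^2t}.\tag{4.4}
$$

As $\beta$ increases, these bounds never differ by more than a factor of two. In the following four limits the gap in (4.3) closes.

*Short segments.* For $t\to0$ we have $\beta(t)=t\int\psi'^2+O(t^2)$ and $\Sigma(t)=4t\int\psi'^2+O(t^2)$. Hence

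$$
I=\tfrac14\Sigma(t)+O(t^2).\tag{4.5}
$$

This is the exponent of a Gaussian $\Delta S$ whose variance is twice its mean, as in the steady-state fluctuation law. For short segments it confirms, at the level of exponents, the conjecture tested in [2].

*Long segments.* Letting $t\to\infty$ and then $\lambda\to1$ in (4.3), we find $I\to-2\ln\int\psi$.

*Near the top.* Let $\tau,t\to0$ at a fixed ratio. Up to exponentially small errors the circle may be replaced by the line, where

$$
\psi\propto e^{-q^2/8\tau},\qquad G_t*\psi\propto e^{-q^2/(8\tau+4t)}.
$$

Hölder's inequality is then an equality for $\lambda=(2\tau+t)/(4\tau+t)$. The Gaussian integral on the left of (4.3) gives the law (1.2):

$$
I\to\frac12\ln\left(1+\frac t{4\tau}\right).\tag{4.6}
$$

*Near equilibrium.* Let $\tau\to\infty$ at fixed $t$, and put $r=e^{-4\pi^2t}$. Write $\psi=(1+\zeta)/\sqrt{1+\epsilon^2}$, where $\int\zeta=0$ and $\epsilon=\|\zeta\|_2\to0$. Then

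$$
\zeta=\sqrt2\,\epsilon\cos2\pi q+O(\epsilon^2),\qquad \ln\|1+\zeta\|_\nu=\tfrac12(\nu-1)\epsilon^2+O(\epsilon^3).
$$

With $\lambda=1/(1+r)$, both sides of (4.3) have logarithm $-(1-r)\epsilon^2+O(\epsilon^3)$. Since $\Sigma(t)=2(1-r^2)\epsilon^2+O(\epsilon^3)$,

$$
\frac I{\Sigma(t)}\to\frac1{2(1+e^{-4\pi^2t})}.\tag{4.7}
$$

### 4.3 The variance and the parameter $b$

The quantity measured in [2] was $v$, averaged over $n$ independent fluctuations, that is, over $k=nN$ trajectories. Near the top its law can be found for every finite $k$.

Fix $k$, and let $C\to\infty$ and then $v_b\to0$. The positions at the two ends become $X$ and $X+Y$ mod 1. Here $X,Y$ are independent centered Gaussian vectors in $\mathbb R^k$, with variances $2\tau$ and $2t$ per component. Reduction mod 1 matters with probability at most $2k\,e^{-1/[16(\tau+t)]}$.

Otherwise the wrong event is $|X+Y|<|X|$, or $-X\cdot Y/|Y|>|Y|/2$, as in Fisher's geometric argument [17]. The left side is Gaussian with variance $2\tau$ and independent of $Y$. Within the stated error, therefore,

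$$
P_{wr}^{(v)}={\rm Prob}(T_k>F),\qquad F=\sqrt{\frac{kt}{4\tau}},\tag{4.8}
$$

where $T_k$ has Student's distribution with $k$ degrees of freedom. Its exponent per trajectory agrees with (4.6).

Comparison with (1.1) gives $b=\tau/t$. The crossover $F=1$ occurs at $\tau/t=k/4$. For the data of [2], with $k=128$, this means $b=32$, against the fitted value 30. The numerical agreement is only indicative, since those data were further smoothed and extend beyond the stage of free diffusion.

## 5 The fluctuation law: given macrostates and interacting particles

### 5.1 A bound from the kinetics alone

Consider a diffusive system on a $d$-dimensional torus, with diffusion coefficient $D(\rho)$ and mobility $\chi(\rho)$. Both are smooth and positive on an open interval of densities. Minus the entropy is now $h(\rho)=\int\varphi(\rho)$, with $\varphi''=D/\chi$. A fluctuation is a path

$$
\partial_s\rho_s=\nabla\cdot(D(\rho_s)\nabla\rho_s)-\nabla\cdot j_s,\qquad \rho_0=\rho,\quad 0\le s\le t.\tag{5.1}
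$$

Macroscopic fluctuation theory [18] assigns it the weight $e^{-NA}$, where $N$ is the size of the system and

$$
A=\frac14\int_0^t ds\int\frac{|j_s|^2}{\chi(\rho_s)}.\tag{5.2}
$$

We take paths that are smooth in space and piecewise smooth in time, with $\rho$ nonconstant. Let $\Phi_r$ be the kinetic flow, that is, (5.1) with $j=0$. Put $\Sigma(r)=h(\rho)-h(\Phi_r\rho)$.

*Assume that $\chi$ is concave, and that either $D$ is constant or $d=1$. Then every path with entropy change $a=h(\rho)-h(\rho_t)$ satisfies*

$$
A\ \ge\ \lambda\,\big[\Sigma((1-\lambda)t)-a\big]\qquad\text{for all }\lambda\le1.\tag{5.3}
$$

*In particular,*

$$
A\ \ge\ \frac{(\Sigma(t)-a)^2}{4\Sigma(t)}\qquad\text{for }a\ge-\Sigma(t),\tag{5.4}
$$

*and the infimum $A_{wr}$ of the action over paths with $a\le0$ obeys*

$$
\tfrac14\Sigma(t)\le\tfrac12\Sigma(t/2)\le A_{wr}\le\min\big\{\Sigma(t/2),\ \tfrac14t\,\Sigma'(0)\big\}.\tag{5.5}
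$$

The assumptions cover independent particles ($D=1$, $\chi=\rho$) and symmetric exclusion ($D=1$, $\chi=\rho(1-\rho)$) in every dimension. For exclusion, the action was derived microscopically in [19]. In one dimension the nonlinearity of $D$ is arbitrary.

We begin the proof with a monotonicity property. Let $f_r$ be any solution of the kinetic equation, and transport each component of a vector field $J$ along it by

$$
\partial_rJ=\nabla\cdot(D(f_r)\nabla J).\tag{5.6}
$$

The function

$$
E(f,J)=\frac{|J|^2}{\chi(f)}=\sup_\xi\big[2\xi\cdot J-|\xi|^2\chi(f)\big]
$$

is convex, because $\chi$ is concave. All components of $U=(f,J)$ satisfy the same equation (5.6). Integration by parts gives

$$
\frac d{dr}\int E(U)=-\int D(f_r)\sum_{i=1}^dE''(U)[\partial_iU,\partial_iU]\le0.\tag{5.7}
$$

If $D$ is constant or $d=1$, direct differentiation gives two further facts. First, $\eta=\nabla\cdot J$ solves the linearized kinetic equation $\partial_r\eta=\nabla^2(D(f_r)\eta)$. Second, $J=D(f_r)\nabla f_r$ solves (5.6). For this $J$ and $f_r=\Phi_r\rho$ one has $\int E=\Sigma'(r)$, so $\Sigma$ is concave by (5.7).

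The main step is to follow a partly relaxed image of the fluctuating path:

$$
g_s=\Phi_{r(s)}\rho_s,\qquad r(s)=(1-\lambda)(t-s).
$$

Let $J_s$ be the result of transporting $j_s$ by (5.6), along the kinetic solution starting at $\rho_s$, for the time $r(s)$. The linearized flow carries the kinetic term of (5.1) into the kinetic term at $g_s$. By the first fact, it carries $\nabla\cdot j_s$ into $\nabla\cdot J_s$. Since $1+r'(s)=\lambda$,

$$
\partial_sg_s=\nabla\cdot(B_s-J_s),\qquad B_s=\lambda D(g_s)\nabla g_s.
$$

Using $\varphi''=D/\chi$ and then (5.7), we obtain

$$
\lambda\frac d{ds}h(g_s)=\int\frac{B_s\cdot(J_s-B_s)}{\chi(g_s)}
\le\frac14\int\frac{|J_s|^2}{\chi(g_s)}
\le\frac14\int\frac{|j_s|^2}{\chi(\rho_s)}.\tag{5.8}
$$

As $g_0=\Phi_{(1-\lambda)t}\rho$ and $g_t=\rho_t$, integration in $s$ proves (5.3).

Concavity and $\Sigma(0)=0$ imply $\lambda\Sigma((1-\lambda)t)\ge\lambda(1-\lambda)\Sigma(t)$ for all $\lambda\le1$, including negative values. The choice $\lambda=(\Sigma(t)-a)/2\Sigma(t)$ then gives (5.4), and $\lambda=1/2$ gives the lower bounds in (5.5).

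The upper bounds come from two paths with $a=0$. The first relaxes freely until $t/2$ and then retraces its way with $j=2D\nabla\rho_s$. Its action is $\Sigma(t/2)$. The second stays at $\rho$ with $j=D\nabla\rho$. Its action is $t\Sigma'(0)/4$. This completes the proof.

### 5.2 Sharpness

As $t\to0$, the bounds (5.5) give $A_{wr}/\Sigma(t/2)\to1/2$. As $t\to\infty$, the choice $\lambda=1-t^{-1/2}$ gives

$$
A_{wr}\ge(1-t^{-1/2})\,\Sigma(\sqrt t)\to\Sigma(\infty)<\infty,
$$

so $A_{wr}/\Sigma(t/2)\to1$. Both constants are therefore optimal for every initial state.

The whole parabola (5.4) is optimal too. For fixed real $\alpha$ and small $t$, take

$$
\rho_s=\rho+\alpha s\,\nabla\cdot(D(\rho)\nabla\rho),\qquad j_s=D(\rho_s)\nabla\rho_s-\alpha D(\rho)\nabla\rho.
$$

This path has $a=\alpha\Sigma(t)+O(t^2)$ and $A=(1-\alpha)^2\Sigma(t)/4+O(t^2)$. The same parabola bounds the rate function from *above* in a steady state [7]. In diffusive relaxation it bounds it from *below*.

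The bound cannot follow from detailed balance alone. Take $N$ two-state particles flipping at unit rate, with a small fraction $\epsilon$ in one of the states. The event that just one flip occurs, from the minority to the majority, lowers the entropy. It has probability $\epsilon Nt\,e^{-Nt}$, so the exponent is at most $t$. But for small $t$,

$$
\Sigma(t)\simeq t(1-2\epsilon)\ln\frac{1-\epsilon}{\epsilon},
$$

which is an arbitrarily large multiple of $t$.

### 5.3 Return to the map

*In ensemble B of the map (2.1), the quantity $-N^{-1}\ln P_{wr}$ satisfies the bounds (5.5) up to $o(1)$. Moreover, with $\Sigma=\Sigma(t)$, the expression*

$$
\exp\Big\{-N\Big[\frac{(\Sigma-a)^2}{4\Sigma}+o(1)\Big]\Big\}
$$

*bounds ${\rm Prob}(\Delta S\le Na)$ for $|a|\le\Sigma$, and ${\rm Prob}(\Delta S\ge Na)$ for $a\ge\Sigma$.*

By (3.1) and the choices of $\lambda$ made above, all the upper bounds on probabilities follow from

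$$
H(Q|R)\ \ge\ H(Q|Q_0G_t)\ \ge\ \lambda\big[h(Q_1)-h(G_{(1-\lambda)t}*Q_0)\big],\qquad\lambda\le1,\tag{5.9}
$$

because $Q_0\to\rho$ uniformly. Here $Q_0G_t$ stands for $Q_0(q)G_t(q-q')$. The first inequality just drops the term $\int Q_0\ln(Q_0/\rho)\ge0$.

For the second we construct a path from $Q$, following Föllmer [20]. By smoothing, it suffices to treat smooth positive $Q$. Put $W=Q/G_t$ and $V_s(q,z)=\int G_{t-s}(z-q')W(q,q')\,dq'$, and define

$$
\rho_s(z)=\int G_s(z-q)V_s\,dq,\qquad j_s(z)=2\int G_s(z-q)\,\partial_zV_s\,dq.
$$

This is a smooth solution of (5.1) with $D=1$, leading from $Q_0$ to $Q_1$. With $\chi=\rho$, the Cauchy–Schwarz inequality gives

$$
A\le\int_0^tds\iint G_s\frac{(\partial_zV_s)^2}{V_s}
=\Big[\iint G_sV_s\ln V_s\Big]_{s=0}^{s=t}=H(Q|Q_0G_t).
$$

Now (5.9) follows from (5.3).

For the lower bounds on $P_{wr}$ it suffices to find smooth positive densities with $Q_0=Q_1=\rho$ and small enough $H(Q|R)$. An arbitrarily weak ripple then makes $\Delta S$ negative, and (3.1) applies.

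First consider the three-point density

$$
\rho(q)\,G_{t/2}(q-z)\,G_{t/2}(z-q')\cdot\frac{\rho(q')}{(G_{t/2}*\rho)(z)}.
$$

Its entropy relative to the same expression without the last factor is $\Sigma(t/2)$. Integrating out $z$ cannot increase the relative entropy, so the resulting $Q$ has $H(Q|R)\le\Sigma(t/2)$.

Second, consider the stationary diffusion with generator $\partial_q^2+(\ln\rho)'\partial_q$. By Girsanov's formula, its entropy relative to the free diffusion started from $\rho$ is $\frac t4\int\rho'^2/\rho=t\Sigma'(0)/4$. Its two-time density gives the remaining bound. This proves the statement, and with it (1.3).

## 6 Conclusion: A new conjecture

The fluctuation law for a big fluctuation needs no fitting parameter. Its exponent for the Boltzmann entropy is (4.1) on both sides of the top, and it takes an elementary form in four limiting regimes. The large value of $b$ in [2] reflects the correlation between the ends of a segment, as its authors suspected. Once the macrostate at one end is known, the average entropy curve alone fixes the exponent within a factor of two.

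These results have limits. For the Boltzmann entropy we have obtained exponents, not prefactors. The parameter $C$ is an integer, and a fluctuation is selected by conditioning on $v<v_b$, rather than by the first entry into that domain. For interacting particles, the statements of Section 5.1 concern the action (5.2). They become statements about probabilities wherever the corresponding large deviation principle holds.

In ensemble A the macrostate at the first end of the segment fluctuates too, so (5.5) does not apply directly. Nevertheless, the limits (4.5), (4.6) and (4.7) are all consistent with $I\ge\Sigma(t)/4$. For (4.6) this follows from $\Sigma\to\frac12\ln(1+t/\tau)$ and the concavity of the logarithm. We conjecture that the exponent (4.1) with $\rho=G_\tau$ satisfies this inequality for all $\tau$ and $t$.

## References

1. B. Chirikov and O. Zhirov, *Big entropy fluctuations in statistical equilibrium: the macroscopic kinetics*, arXiv:nlin/0010056.
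2. B. Chirikov and O. Zhirov, *Big entropy fluctuations in statistical equilibrium: the fluctuation law*, arXiv:nlin/0102028.
3. D. Evans, E. Cohen and G. Morriss, Phys. Rev. Lett. **71**, 2401 (1993).
4. C. Maes and K. Netočný, J. Stat. Phys. **110**, 269 (2003); U. Seifert, Rep. Prog. Phys. **75**, 126001 (2012).
5. N. Merhav and Y. Kafri, arXiv:1010.2319.
6. D. S. P. Salazar, arXiv:2110.00630; arXiv:2608.10118.
7. P. Pietzonka, A. Barato and U. Seifert, Phys. Rev. E **93**, 052145 (2016); T. Gingrich, J. Horowitz, N. Perunov and J. England, Phys. Rev. Lett. **116**, 120601 (2016).
8. G. Bakewell-Smith, F. Girotti, M. Guţă and J. Garrahan, arXiv:2210.04983; R. Bebon and A. Godec, arXiv:2609.04162.
9. V. Jakšić, Y. Ogata, C.-A. Pillet and R. Seiringer, arXiv:1109.3804.
10. J. Carrillo, S. Lisini, G. Savaré and D. Slepčev, J. Funct. Anal. **258**, 1273 (2010).
11. D. Bakry, F. Bolley and I. Gentil, arXiv:1003.5072.
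12. G. Conforti, arXiv:1704.04821; G. Clerc, G. Conforti and I. Gentil, arXiv:2011.05207.
13. J. Cary and J. Meiss, Phys. Rev. A **24**, 2664 (1981); C. Bardos, F. Golse and J.-F. Colonna, Physica D **104**, 32 (1997).
14. M. Denker and W. Philipp, Ergodic Theory Dynam. Systems **4**, 541 (1984); S. Le Borgne, Israel J. Math. **109**, 61 (1999).
15. T. Cover and J. Thomas, *Elements of Information Theory*, 2nd ed., Wiley, 2006, Chapter 11.
16. M. Sion, Pacific J. Math. **8**, 171 (1958).
17. R. A. Fisher, *The Genetical Theory of Natural Selection*, Clarendon Press, 1930, Chapter 2.
18. L. Bertini, A. De Sole, D. Gabrielli, G. Jona-Lasinio and C. Landim, Rev. Mod. Phys. **87**, 593 (2015).
19. C. Kipnis, S. Olla and S. R. S. Varadhan, Comm. Pure Appl. Math. **42**, 115 (1989).
20. H. Föllmer, *Time reversal on Wiener space*, Lecture Notes in Math. **1158**, Springer, 1986.
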